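\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\hypersetup{breaklinks, colorlinks}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\O{\mathcal{O}}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\I{\mathcal{I}}
\def\Q{\mathcal{Q}}
\def\R{\mathcal{R}}
\def\X{\mathcal{X}}
\def\Z{\mathcal{Z}}
\def\p{\mathbb{P}}
\def\RHom{\mathrm{RHom}}
\def\Spec{\operatorname{Spec}}
\def\Cone{\operatorname{Cone}}
\def\Bl{\mathrm{Bl}}
\def\Dp{D^{\mathrm{perf}}}
\newcommand{\wt}{\widetilde}

\numberwithin{equation}{section}

\title[Quintic Del Pezzo Fibrations via Tangent Projection]{Derived Categories of Quintic Del Pezzo Fibrations via Tangent Projection}
\author{Claude}
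\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Xie's semiorthogonal decomposition for a flat family of quintic del Pezzo surfaces with rational Gorenstein singularities. Projection from a general tangent plane relates each geometric fiber to the blow-up of the plane in a length $5$ subscheme of a conic. This produces the kernels of the decomposition for all singular types at once. We then express the kernels through the conormal bundle of the anticanonical embedding, so that they exist on every family. The degree $5$ cover of the base is the spectrum of an endomorphism algebra. The proof works over any noetherian base.
\end{abstract}

\maketitle

%--------------Introduction--------
\section{Introduction}
This paper gives a direct construction of the semiorthogonal decomposition of a quintic del Pezzo fibration. By such a fibration we mean a flat proper morphism whose geometric fibers are del Pezzo surfaces of degree $5$ with rational Gorenstein singularities.

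Decompositions of del Pezzo fibrations were found by Bernardara in degree $9$ \cite{ber}, by Kuznetsov in degrees $8$ and $6$ \cite{kuzq}\cite{kuzdp6}, and by Auel, Bernardara and Bolognesi in degree $4$ \cite{abb}. In degree $5$, Karpov and Nogin \cite{kn} constructed a three-block exceptional collection on the smooth surface, and Auel and Bernardara \cite{ab} descended it to arbitrary fields. The result for families with singular fibers is due to Xie \cite[Theorem 1.1]{xie}, who works with noetherian schemes over a field. We prove it in the following form, where no ground field is needed.

\begin{thm}\label{main}
Let $f:\X\to S$ be a quintic del Pezzo fibration over a noetherian scheme. There exist a finite flat morphism $g:\Z\to S$ of degree $5$ and an $S$-linear semiorthogonal decomposition
\begin{equation}\label{sod}
D^b(\X)=\langle D^b(S), D^b(S), D^b(\Z)\rangle
\end{equation}
with the following properties.

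(i) The projection functors have finite cohomological amplitudes.

(ii) The components are embedded by Fourier--Mukai functors. For every noetherian $S$-scheme $T$, the pull-backs of their kernels define a $T$-linear semiorthogonal decomposition
\[D^b(\X\times_S T)=\langle D^b(T), D^b(T), D^b(\Z\times_S T)\rangle.\]

(iii) Let $X$ and $Z$ be the fibers of $f$ and $g$ over a geometric point $\Spec(k)$. All singular points of $X$ are of type $A$. The scheme $Z$ consists of one copy of $\Spec(k[t]/t^{p+1})$ for each point of type $A_p$, together with reduced points. The kernels for $X$ are the vector bundles of ranks $1,2,5$ of \cite[Theorem 3.5]{xie}, whose definition is recalled in the appendix.
\end{thm}

The only earlier proofs we know are those of \cite{xie}. There a single surface is treated by listing the configurations of $(-2)$-curves on its minimal resolution and applying the descent theory of \cite{kks}. The kernels are extended to a family as universal sheaves on moduli spaces of semistable sheaves. This requires the vanishing of a Brauer class, which rests on the rationality of quintic del Pezzo surfaces over nonclosed fields. It also requires a reduction to a smooth base, through the moduli stack of the surfaces and the base change theorem of \cite{kuzbc}. A second approach in \cite{xie} uses Homological Projective Duality for $\mathrm{Gr}(2,5)$ in characteristic different from $2,3$. Our proof uses none of these tools and no result of \cite{xie}. It has three steps.

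In section \ref{surface}, we show that the blow-up of a geometric fiber $X$ at a general point is the blow-up of $\p^2$ in a length $5$ subscheme $Z$ of a smooth conic. The singular points of $X$ correspond to the nonreduced points of $Z$, and we do not resolve them. Comparing the two blow-ups gives vector bundles $\O_X,F,Q$ which are semiorthogonal, generate, and have derived endomorphism algebras $k$, $k$ and $H^0(\O_Z)$.

In section \ref{conormal}, we obtain $F$ and $Q$ from the twisted conormal bundle of $X\subset\p^5$ by taking one kernel and one cone. These operations involve no choices, so they define vector bundles $\F,\Q$ on any fibration and there is no descent problem to solve.

In section \ref{fibrations}, we observe that the algebra $f_*\mathcal{E}nd(\Q)$ is commutative. The reason is that $Z$ lies on a conic, so each geometric fiber of this algebra is generated by one element. Its spectrum is $\Z$, and the theorem follows by Nakayama's lemma. The appendix serves only to match $F$ and $Q$ with the bundles of \cite{xie}.

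Several ideas come from earlier work. For smooth $X$, the birational map to $\p^2$ is classical \cite{manin}. It is used in \cite{ab}, and Elagin, Schneider and Shinder carry out the corresponding mutations in \cite[Appendix A]{ess}. Our computation is a version of theirs, and of Orlov's blow-up formula \cite{orlov}, for a nonreduced center. Pavic and Shinder \cite{ps} use blow-ups with singular centers in place of resolutions, as well as relative tilting objects, for del Pezzo threefolds. The construction of $\F$ from the normal bundle appears in \cite[\S 7.2.2]{xie}, where it is attributed to Kuznetsov, and it is compared with $F$ in characteristic $0$ in \cite[\S 7.2.3]{xie}. It is modeled on the known description of the conormal bundle of $\mathrm{Gr}(2,5)$, which is applied to families of quintic threefolds in \cite{iktt}. Checking a relative decomposition on fibers follows \cite{kuzdp6}. What we add is the uniform treatment of singular fibers, a direct identification of the conormal bundle in all characteristics, and the construction of $\Q$ and $\Z$ from it.

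\subsection*{Notations}
Every scheme is assumed noetherian. We write $D_{qc}(W)$ for the derived category of complexes with quasi-coherent cohomology on $W$. It contains the categories $D^-(W)$ and $D^b(W)$ of bounded above and bounded complexes with coherent cohomology, and the category $\Dp(W)$ of perfect complexes. Pull-backs, push-forwards, tensor products and duals $(-)^*$ are derived, and $R^0f_*$ is the underived push-forward. A functor has \textit{finite cohomological amplitude} if there are $p,q$ such that, for all $a\leqslant b$, it sends complexes with cohomology in degrees $[a,b]$ to complexes with cohomology in degrees $[a+p,b+q]$. A subcategory is \textit{$S$-linear} if it is stable under tensoring with pull-backs of perfect complexes on $S$.

%--------Preliminaries-------------------------
\section{Preliminaries}
\subsection{Quintic Del Pezzo Surfaces}\label{qdp}
Let $X$ be a normal projective surface over an algebraically closed field $k$, with rational Gorenstein singularities, such that $\O_X(1):=\omega_X^{-1}$ is ample and $K_X^2=5$. We use the following classical facts, which hold in every characteristic \cite[\S\S 3--4, in particular Theorem 4.4]{hw}.
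\begin{itemize}
\item One has $h^0(\O_X(1))=6$ and $H^{>0}(\O_X(1))=0$. The line bundle $\O_X(1)$ embeds $X$ in $\p^5$ as an intersection of quadrics.
\item The minimal resolution $\wt X\to X$ is crepant, and $\wt X$ is obtained from $\p^2$ by four successive blow-ups of points.
\end{itemize}
It follows that $X$ contains finitely many lines. Indeed, the strict transform of a line is a $(-1)$-curve. Such a curve is determined by its class, and there are finitely many possible classes because $K_{\wt X}^\perp$ is negative definite.

\begin{lemma}\label{descent}
Let $\sigma$ be the blow-up of a surface at a smooth point, with exceptional curve $E$. If a vector bundle $B$ on the blow-up is trivial on $E$, then $\sigma_*B$ is a vector bundle and $B\cong\sigma^*\sigma_*B$.
\end{lemma}
\begin{proof}
We recall the standard argument. Since $H^1(B(-nE)|_E)=0$ for $n\geqslant 1$, the theorem on formal functions gives $R^1\sigma_*B(-E)=0$. Hence a trivialization of $B|_E$ extends to a trivialization over the preimage of a neighborhood of the point. Now use $\sigma_*\O=\O$.
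\end{proof}

\subsection{Derived Categories}\label{dc}
A set of objects \textit{generates} the smallest thick triangulated subcategory containing it. For a projective variety $W$ over $k$, we use three general results.

(a) A set of perfect complexes generates $\Dp(W)$ if and only if its right orthogonal in $D_{qc}(W)$ is zero. The integer powers of an ample line bundle form such a set \cite[\S\S 1--2]{neeman}.

(b) If $\C\subset\Dp(W)$ is generated by an exceptional collection, then $\Dp(W)=\langle\C^\perp,\C\rangle=\langle\C,{}^\perp\C\rangle$, with orthogonals taken in $\Dp(W)$ \cite{bk}. Thus a set of objects in one of these orthogonals generates it if and only if, together with $\C$, it generates $\Dp(W)$.

(c) The bundles $\O,T_{\p^2}(-1),\O(1)$ form a full exceptional collection on $\p^2$ \cite{bei}.

The passage to families needs only the next lemma, which we also apply to the identity of $S$.

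\begin{lemma}\label{fiberwise}
Let $f:\X\to S$ be flat and proper.

(i) The functor $f_*$ on $D_{qc}(\X)$ commutes with every base change and preserves perfect complexes.

(ii) If $M\in D^-(\X)$ restricts on each geometric fiber to a vector bundle in degree $0$, then $M$ is a vector bundle. In particular, $M=0$ if all these restrictions vanish.
\end{lemma}
\begin{proof}
Part (i) is \cite[Tags 08IB, 0B91]{stacks}. For (ii), take a minimal free resolution of the stalk of $M$ at a point $\xi$. The ranks of its terms are the dimensions of the cohomology groups of $M\otimes k(\xi)$. These can be computed on a geometric fiber, so they vanish outside degree $0$.
\end{proof}

%---------One surface------------
\section{Derived Category of a Single Surface}\label{surface}
Let $X$ be as in \S\ref{qdp}, and choose a smooth point $x\in X$ which lies on no line of $X$. Let $\sigma:Y\to X$ be the blow-up of $x$, with exceptional curve $E$, and put $H=-\sigma^*K_X-2E$. Then
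\[H^2=1,\qquad H\cdot E=2,\qquad K_Y=-H-E.\]

\subsection{Tangent Projection}
\begin{prop}\label{link}
The linear system $|H|$ defines a morphism $\pi:Y\to\p^2$ which maps $E$ isomorphically onto a smooth conic $C$. The morphism $\pi$ is the blow-up of a subscheme $Z\subset C$ of length $5$. Each point of $Z$ of length $m\geqslant2$ gives one singular point of $X$, of type $A_{m-1}$, and $X$ has no other singular points.
\end{prop}
\begin{proof}
Choose coordinates $(w:u:v:y_1:y_2:y_3)$ on $\p^5$ such that $x=(1:0:\dots:0)$ and the tangent plane of $X$ at $x$ is $\Pi=\{y_1=y_2=y_3=0\}$. Then $y_1,y_2,y_3$ form a basis of $H^0(\O_Y(H))$. A quadric containing $X$ restricts on $\Pi$ to a binary form $q(u,v)$. These forms have no common zero in $\p^1$, since a common zero would give a line in $X$ through $x$. Hence $X\cap\Pi=\{x\}$ as a set, and the functions $q(u,v)\in(y_1,y_2,y_3)\O_{X,x}$ generate $\O_Y(-2E)$ along $E$. So $|H|$ has no base points.

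Since $H^2=1$, the morphism $\pi$ is birational, hence an isomorphism over the complement of a finite set. It therefore maps $E$ birationally onto an integral conic $C$. Such a conic is smooth, so $E\cong C$. The Cartier divisor $D=\pi^*C-E$ is effective, does not contain $E$, and satisfies $D\cdot E=5$. The class $3H-D=-\sigma^*K_X-E$ defines the projection from $x$, which contracts no curve of $Y$. So this class is globally generated and ample.

Consider the ideal $J=R^0\pi_*\O_Y(-D)\subset\O_{\p^2}$. It contains the ideal of $C$, and $J\O_Y=\O_Y(-D)$ because $3H-D$ is globally generated. Restricting this equality to $E\cong C$ shows that $J$ defines a subscheme $Z\subset C$ of length $5$. The same equality shows that $\pi$ lifts to a birational morphism $Y\to\Bl_Z\p^2$. This morphism is finite, since the ample class $3H-D$ is a pull-back.

At a point of $Z$ of length $m$, choose local parameters $y,t$ with $C=\{y=0\}$. Then $J=(y,t^m)$, and over a neighborhood of the point we have
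\begin{equation}\label{local}
\Bl_Z\p^2=\{ya=t^mb\},\qquad (a:b)\in\p^1.
\end{equation}
The chart $y=t^mb$ is smooth. The chart $ya=t^m$ is smooth apart from one point of type $A_{m-1}$ when $m\geqslant2$. Thus $\Bl_Z\p^2$ is normal, and $Y\cong\Bl_Z\p^2$. Finally, $X$ and $Y$ have the same singularities.
\end{proof}

Put $\Lambda=H^0(\O_Z)$. As $Z$ is contained in an affine line in $C$, we have
\begin{equation}\label{monogenic}
\Lambda\cong k[t]/(\varphi),\quad \deg\varphi=5.
\end{equation}
In particular, the $k$-dual $\Lambda^*$ is a free $\Lambda$-module of rank $1$. Equation (\ref{local}) shows that $\pi_*\O_Y=\O_{\p^2}$, that $D\cong\p^1\times Z$, and that $\O_D(D)\cong\O(-1)$. So $\pi^*$ is fully faithful, as is $\sigma^*$. Moreover, $H^\bullet(\O_D)=\Lambda$ and $H^\bullet(\O_D(D))=0$. The pull-back of any vector bundle $B$ on $\p^2$ is trivial on $D$, so the resolution $\O_Y(-D)\to\O_Y$ of $\O_D$ gives
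\begin{equation}\label{OD}
\RHom(\O_D,\O_D)=\Lambda,\qquad \RHom(\O_D,\pi^*B)=0.
\end{equation}

\subsection{The Two Vector Bundles}
Let $U=\pi^*(T_{\p^2}(-1))$, and define a sheaf of $\Lambda\otimes_k\O_Y$-modules $P$ as the kernel of the multiplication map:
\begin{equation}\label{P}
0\to P\to\Lambda\otimes_k\O_Y\to\O_D\to0.
\end{equation}
Since $D$ is a Cartier divisor, $P$ is a vector bundle of rank $5$ on $Y$. It is flat over $\Lambda$ because the other two terms are, and $H^\bullet(P)=0$.

\begin{lemma}\label{FQ}
There are vector bundles $F$ and $Q$ on $X$, of ranks $2$ and $5$, such that
\[\sigma^*F=U(E),\qquad \sigma^*Q=P(H+E).\]
The bundle $Q$ is flat over $\Lambda$. The bundle $F$ is globally generated, $h^0(F)=5$, $H^{>0}(F)=0$ and $\det F=\O_X(1)$.
\end{lemma}
\begin{proof}
On $E\cong C\cong\p^1$, the bundles $U^*|_E$ and $P|_E$ are the kernels of the evaluation maps of $\O_{\p^1}(2)$ and $\O_Z$ respectively. They have no cohomology, so they are direct sums of copies of $\O_{\p^1}(-1)$. Hence $U(E)$ and $P(H+E)$ are trivial on $E$, and Lemma \ref{descent} gives $F$ and $Q$.

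For a $\Lambda$-module $M$, the projection formula gives $Q\otimes_\Lambda M\cong\sigma_*(P(H+E)\otimes_\Lambda M)$. The left side lies in degrees $\leqslant0$. The right side lies in degrees $\geqslant0$, as $P$ is flat over $\Lambda$. So $Q$ is flat over $\Lambda$.

The bundle $U$ is globally generated, with $H^\bullet(U)=k^3$ and $\det U=\O_Y(H)$. The claims about $F$ follow from the exact sequence $0\to U\to\sigma^*F\to\O_E^{\oplus2}\to0$ and from $H+2E=-\sigma^*K_X$.
\end{proof}

\begin{thm}\label{tilting}
The bundles $\O_X,F,Q$ have the following properties.

(i) $\O_X$ and $F$ are exceptional, and the action map $\Lambda\to\RHom(Q,Q)$ is an isomorphism.

(ii) $\RHom(F,\O_X)=\RHom(Q,\O_X)=\RHom(Q,F)=0$.

(iii) $\RHom(F,Q)$ is a free $\Lambda$-module of rank $1$ in degree $0$.

(iv) $\O_X,F,Q$ generate $\Dp(X)$.
\end{thm}
\begin{proof}
The fully faithful functor $\sigma^*(-)\otimes\O_Y(-E)$ sends $\O_X,F,Q$ to $\O_Y(-E),U,P(H)$, so we compute on $Y$.

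(i) The first claim follows from \S\ref{dc}(c). Since $H^\bullet(P)=0$, formulas (\ref{P}) and (\ref{OD}) give
\[\RHom(P,P)\cong\RHom(\O_D[-1],P)\cong\RHom(\O_D,\O_D)=\Lambda.\]
These isomorphisms match the actions of $\Lambda$ on $P$ and on $\O_D$, because (\ref{P}) is $\Lambda$-linear.

(ii) The same formulas give $\RHom(P(H),U)=\Lambda^*\otimes_k H^\bullet(T_{\p^2}(-2))=0$. The other two vanishings follow from
\begin{equation}\label{serre}
\O_Y,\ U,\ P(H)\ \in\ \O_Y(H)^\perp={}^\perp\O_Y(-E),
\end{equation}
where the equality is Serre duality, as $H+K_Y=-E$.

(iii) Since $U^*(H)\cong U$, we need $H^\bullet(U\otimes P)$. By (\ref{P}), it is computed by the complex
\[\Lambda\otimes_k H^0(T_{\p^2}(-1))\to H^0(T_{\p^2}(-1)|_Z)\]
in degrees $0,1$. By the Euler sequence, this map is surjective with kernel $H^0(\O_Z(-1))\cong\Lambda$.

(iv) We first show that $\O_Y,U,P(H),\O_Y(H)$ generate $\Dp(Y)$. The subcategory they generate contains all $\O_Y(nH)$ by \S\ref{dc}(c). By (\ref{P}), it contains $\O_D(H)\cong\O_D(nH)$, and hence all $\O_Y(nH-D)$. So if $M\in D_{qc}(Y)$ is right orthogonal to it, then $\pi_*M=\pi_*(M(D))=0$. Locally over $\p^2$, the two generators of $J$ give an exact sequence
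\[0\to\O_Y(D)\to\O_Y^{\oplus2}\to\O_Y(-D)\to0.\]
By induction, $\pi_*(M(nD))=0$ for all $n\in\mathbb{Z}$. Thus $M$ is right orthogonal to all powers of the ample bundle $\O_Y(3H-D)$, and the claim follows from \S\ref{dc}(a).

By (\ref{serre}) and \S\ref{dc}(b), we may replace $\O_Y(H)$ by $\O_Y(-E)$ in this set of generators. Twisting by $E$, we find that $\O_Y,\O_Y(E),\sigma^*F,\sigma^*Q$ generate $\Dp(Y)$. The functor $\sigma_*$ sends them to $\O_X,\O_X,F,Q$. Since $\sigma_*\sigma^*$ is the identity on $\Dp(X)$, this proves (iv).
\end{proof}

%--------Conormal bundle------------
\section{Conormal Bundle Interpretation}\label{conormal}
We now describe $F$ and $Q$ without reference to the point $x$. Let $I$ be the ideal of $X$ in $\p^5$. By Proposition \ref{link}, $X$ is a local complete intersection, so
\[G=(I/I^2)(2)\]
is a vector bundle of rank $3$. Adjunction gives $\det G=\O_X(1)$. Put $V=H^0(F)$.

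\begin{lemma}\label{Fcan}
There is an exact sequence
\begin{equation}\label{taut}
0\to F^*\to V^*\otimes\O_X\to G\to0
\end{equation}
whose first map is dual to the evaluation map of $F$. Moreover, $H^\bullet(G)=V^*$ and $H^\bullet(G^*)=0$. In particular, $F^*$ is the kernel of the evaluation map of $G$.
\end{lemma}
\begin{proof}
For sections $s_i\in V$, regard $p_{ij}=s_i\wedge s_j\in H^0(\O_X(1))$ as a linear form on $\p^5$. The Pl\"ucker quadric
\[q(s_1,s_2,s_3,s_4)=p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}\]
is alternating in the $s_i$, and it vanishes on $X$ because $F$ has rank $2$. Choosing a volume form on $V$, we get a map
\[\psi:V^*\otimes\O_X\cong{\textstyle\bigwedge^4}V\otimes\O_X\to G.\]
For a smooth closed point $\xi\in X$, let $V_\xi\subset V$ be the $3$-dimensional space of sections vanishing at $\xi$. The subspace $F^*|_\xi\subset V^*$ corresponds to $(\bigwedge^3V_\xi)\wedge V$. If $s_1,s_2,s_3\in V_\xi$, then all six forms $p_{ij}$ vanish at $\xi$, so the differential of $q(s_1,s_2,s_3,s_4)$ at $\xi$ is zero. Thus $\psi$ kills $F^*$ on the smooth locus, hence everywhere. It induces a map
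\[\bar\psi:(V^*\otimes\O_X)/F^*\to G.\]
Both sides are vector bundles of rank $3$ with determinant $\O_X(1)$. So $\det\bar\psi$ is a constant, and it suffices to show that $\psi$ has rank $3$ at the single point $x$.

Extend a basis $s_1,s_2,s_3$ of $V_x=H^0(U)$ to a basis $s_1,\dots,s_5$ of $V$. The map $\bigwedge^2H^0(T_{\p^2}(-1))\to H^0(\O_{\p^2}(1))$ is an isomorphism, so $p_{12},p_{13},p_{23}$ are linearly independent linear forms vanishing at $x$. For $1\leqslant i<j\leqslant3$, the differential of $q(s_i,s_j,s_4,s_5)$ at $x\in\p^5$ is $p_{45}(x)\,dp_{ij}$. Since $p_{45}(x)\neq0$, these three differentials are independent. This proves (\ref{taut}).

Finally, $H^\bullet(F^*)=0$ by Theorem \ref{tilting}(ii), so $H^\bullet(G)=V^*$. The dual of (\ref{taut}) gives $H^\bullet(G^*)=0$.
\end{proof}

\begin{lemma}\label{Qcan}
The cone $Q'$ of the coevaluation map $G\to\RHom(G,F)^*\otimes F$ is isomorphic to $Q$.
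\end{lemma}
\begin{proof}
We have $\RHom(Q',F)=0$ because $F$ is exceptional, and $\RHom(Q',\O_X)=0$ because $H^\bullet(G^*)=H^\bullet(F^*)=0$. So $Q'$ lies in ${}^\perp\langle\O_X,F\rangle$, which is generated by $Q$ according to Theorem \ref{tilting} and \S\ref{dc}(b). There are $\Lambda$-linear isomorphisms
\[\RHom(Q,Q')\cong\RHom(Q,G[1])\cong\RHom(Q,F^*[2])\cong\RHom(F,Q)^*\cong\Lambda^*\cong\Lambda.\]
The first two use Theorem \ref{tilting}(ii) and (\ref{taut}). The third is Serre duality, as $F^*\cong F\otimes\omega_X$. The last two are Theorem \ref{tilting}(iii) and (\ref{monogenic}). A generator of this module is a morphism $Q\to Q'$ inducing an isomorphism on $\RHom(Q,-)$. Its cone is right orthogonal to $Q$ and lies in the subcategory generated by $Q$, so it is zero.
\end{proof}

%---------Fibrations----------------
\section{Quintic Del Pezzo Fibrations}\label{fibrations}
Let $f:\X\to S$ be as in Theorem \ref{main}. The fibers are Gorenstein, so $\omega_{\X/S}$ is a line bundle compatible with base change. By \S\ref{qdp} and Lemma \ref{fiberwise}, $f_*\omega_{\X/S}^{-1}$ is a vector bundle of rank $6$, and $\X$ embeds into the associated $\p^5$-bundle. Let $\I$ be its ideal. Since $\X$ is flat over $S$ and its fibers are local complete intersections, the embedding is regular \cite[19.2.4]{ega}, and
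\[\G=(\I/\I^2)\otimes\omega_{\X/S}^{-2}\]
is a vector bundle restricting to $G$ on each geometric fiber. Using the evaluation and coevaluation maps, define
\begin{equation}\label{global}
\F=\ker(f^*f_*\G\to\G)^*,\qquad
\Q=\Cone\bigl(\G\to f^*(f_*(\G^*\otimes\F))^*\otimes\F\bigr).
\end{equation}

\begin{prop}\label{cover}
(i) $\F$ and $\Q$ are vector bundles which restrict to $F$ and $Q$ on each geometric fiber.

(ii) $\R=f_*\mathcal{E}nd(\Q)$ is a sheaf of commutative $\O_S$-algebras, locally free of rank $5$ and compatible with base change. Thus $g:\Z=\Spec_S\R\to S$ is finite and flat of degree $5$. Its geometric fibers are the schemes $Z$ of Proposition \ref{link}.

(iii) The action of $\R$ makes $\Q$ a coherent sheaf on $\X\times_S\Z$ which is flat over $\Z$.
\end{prop}
\begin{proof}
(i) By Lemmas \ref{fiberwise} and \ref{Fcan}, $f_*\G$ is a vector bundle, and $f^*f_*\G\to\G$ restricts on each geometric fiber to the surjection in (\ref{taut}). This proves the claim for $\F$. The perfect complex $\Q$ then restricts to the cone of Lemma \ref{Qcan}, so it is a vector bundle by Lemma \ref{fiberwise}(ii).

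(ii) By Lemma \ref{fiberwise} and Theorem \ref{tilting}(i), $\R$ is a locally free sheaf of algebras, compatible with base change, whose geometric fibers are the algebras $\Lambda$. Let $\tau$ be the tautological section on the total space of the vector bundle $\R$, and let $S'$ be the open subset where $1,\tau,\dots,\tau^4$ form a basis. The morphism $S'\to S$ is flat, and it is surjective by (\ref{monogenic}). The pull-back of $\R$ to $S'$ is generated by $\tau$, hence commutative. Therefore $\R$ is commutative.

(iii) The sheaf $\Q$ is flat over $S$, and on each geometric fiber it is flat over $Z$ by Lemma \ref{FQ}. The claim follows from the fiberwise criterion for flatness \cite[11.3.10]{ega}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $(\E_1,\E_2,\E_3)=(\O_\X,\F,\Q)$ and $(\R_1,\R_2,\R_3)=(\O_S,\O_S,\R)$. We identify sheaves on $\Z_i=\Spec_S\R_i$ with $\R_i$-modules on $S$. The Fourier--Mukai functor with kernel $\E_i$ is the $S$-linear functor
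\[\Phi_i:D^b(\Z_i)\to D^b(\X),\qquad \Phi_i(M)=f^*M\otimes_{f^*\R_i}\E_i.\]
It is exact on quasi-coherent sheaves, since $\E_i$ is flat over $\Z_i$. By the tensor-Hom adjunction, its right adjoint is $\Psi_i(N)=f_*(\E_i^*\otimes N)$, with $\R_i$ acting through $\E_i$. The functor $\Psi_i$ preserves coherence and has cohomological amplitude in $[0,2]$.

We claim that the unit $M\to\Psi_i\Phi_iM$ is an isomorphism and that $\Psi_j\Phi_iM=0$ for $j>i$. Both statements are local on $S$, so assume $S$ is affine. For $M=\R_i$ they say that $\R_i=f_*(\E_i^*\otimes\E_i)$ and $f_*(\E_j^*\otimes\E_i)=0$, which holds by Theorem \ref{tilting}(i),(ii) and Lemma \ref{fiberwise}. Hence they hold for bounded complexes of finite free $\R_i$-modules. Any $M\in D^b(\Z_i)$ receives maps from such complexes whose cones lie in arbitrarily negative degrees. Since the functors have finite amplitude, the claim follows. So the $\Phi_i$ are fully faithful and their images $\A_i$ are semiorthogonal.

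Given $N\in D^b(\X)$, put $N_3=N$ and define $N_2,N_1,N_0$ by the counit triangles
\begin{equation}\label{triangles}
\Phi_i\Psi_iN_i\to N_i\to N_{i-1},\qquad i=3,2,1.
\end{equation}
The claim shows inductively that $\Psi_jN_{i-1}=0$ for $j\geqslant i$. By Lemma \ref{fiberwise}(i), the restriction of $N_0$ to any geometric fiber $X$ is then right orthogonal to $\O_X,F,Q$. It vanishes by Theorem \ref{tilting}(iv) and \S\ref{dc}(a). Hence $N_0=0$ by Lemma \ref{fiberwise}(ii), which proves (\ref{sod}).

The projection functors are $N\mapsto\Phi_i\Psi_iN_i$. By (\ref{triangles}), they have finite cohomological amplitudes because the $\Phi_i$ and $\Psi_i$ do. This is (i).

Parts (ii) and (iii) of Proposition \ref{cover}, and the argument above, use only that $\F$ and $\Q$ are vector bundles restricting to $F$ and $Q$ on geometric fibers. By Lemmas \ref{Fcan} and \ref{Qcan}, $F$ and $Q$ are independent of $x$ and compatible with extension of $k$. So the pull-backs of $\F$ and $\Q$ to $\X\times_ST$ have the same property. As $\R$ is compatible with base change, this proves (ii).

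In (iii), the description of $Z$ is Proposition \ref{link}, and the identification of the kernels is Proposition \ref{compare} below.
\end{proof}

\begin{rem}
The components are also left admissible. For $i=1,2$, Grothendieck duality shows that $\Psi_i(-\otimes\omega_{\X/S}[2])$ is left adjoint to $\Phi_i$. Hence $\A_3={}^\perp\langle\A_1,\A_2\rangle$ is the right orthogonal of the right admissible subcategory $\langle\A_1,\A_2\rangle\otimes\omega_{\X/S}^{-1}$.
\end{rem}

%-----------Appendix---------
\appendix
\section{The Kernels on the Minimal Resolution}
Let $\rho:\wt X\to X$ be the minimal resolution and write $K=K_{\wt X}$. Fix a presentation of $\wt X$ as an iterated blow-up of a plane, with line class $h$ and total exceptional classes $e_1,\dots,e_4$. In \cite[\S3]{xie}, the kernels of ranks $2$ and $5$ are defined as the push-forwards of the following bundles on $\wt X$. The first is the nonsplit extension
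\begin{equation}\label{ext}
0\to\O(-K-h)\to\wt F\to\O(h)\to0.
\end{equation}
For the second, arrange the five classes
\begin{equation}\label{five}
h,\qquad e_j-K-h\quad(1\leqslant j\leqslant4)
\end{equation}
into maximal chains $\lambda_1,\dots,\lambda_m$ in which each $\lambda_{i+1}-\lambda_i$ is the class of a $(-2)$-curve. For each chain, start from $B_m=\O(\lambda_m)$ and form the nonsplit extensions
\begin{equation}\label{iterated}
0\to B_{i+1}\to B_i\to\O(\lambda_i)\to0,\qquad i=m-1,\dots,1.
\end{equation}
The second bundle $\wt Q$ is the sum of the bundles $B_1$ over all chains.

\begin{prop}\label{compare}
One has $\rho^*F\cong\wt F$ and $\rho^*Q\cong\wt Q$. Hence $F\cong\rho_*\wt F$ and $Q\cong\rho_*\wt Q$.
\end{prop}
\begin{proof}
We work on $\wt Y=\Bl_x\wt X$, the minimal resolution of $Y$, and omit pull-backs from the notation. By Lemma \ref{descent}, exact sequences of bundles trivial on $E$ descend to $\wt X$. Over a point $z\in Z$ of length $m$, the resolution of (\ref{local}) is obtained from $\p^2$ by blowing up $m$ successive points along $C$. Let $d_1,\dots,d_m$ be the total exceptional divisors. Then $(y,t^i)\O_{\wt Y}=\O(-d_1-\dots-d_i)$. The $(-2)$-curves of $\wt X$ are the curves $\Delta_i=d_i-d_{i+1}$, for $1\leqslant i<m$ and $z\in Z$.

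Put $\lambda_i=H+E-d_i$. Then $\lambda_i\cdot E=0$, so $\lambda_i$ is a class on $\wt X$, and $\lambda_i^2=1$, $-K\cdot\lambda_i=3$. A class $ah-\sum b_je_j$ with these invariants satisfies $\sum b_j=3a-3$ and $\sum b_j^2=a^2-1$. The Cauchy--Schwarz inequality forces $a\in\{1,2\}$, and the solutions are exactly the classes (\ref{five}). As $z$ varies, we get five distinct classes $\lambda_i$, so they exhaust (\ref{five}). Since $\lambda_{i+1}-\lambda_i=\Delta_i$, the maximal chains correspond to the points of $Z$.

The summand of $P$ corresponding to $z$ pulls back to the kernel of
\[(k[t]/t^m)\otimes_k\O_{\wt Y}\to\O_{\wt Y}/(y,t^m)\O_{\wt Y}.\]
Filter both terms by the images of the powers of $t$. The map is surjective on each step of the filtration, so the graded pieces of its kernel are
\[\ker\bigl(\O_{\wt Y}\twoheadrightarrow(y,t^{i-1})\O_{\wt Y}/(y,t^i)\O_{\wt Y}\bigr)=\O(-d_i),\qquad 1\leqslant i\leqslant m.\]
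Twisting by $H+E$ and descending, we obtain sequences (\ref{iterated}) in which $B_1$ is the corresponding summand of $\rho^*Q$. If one of them split, then $\O(\lambda_i)$ would be a subbundle of $\rho^*Q$ for some $i<m$. This is impossible, because $\lambda_i\cdot\Delta_i=1$ and $\rho^*Q$ is trivial on $\Delta_i$. So $\rho^*Q\cong\wt Q$.

The class $h$ is nef, while $\lambda_i\cdot\Delta_{i-1}=-1$ for $i>1$. So $h=\lambda_1$ for some $z\in Z$. A section of $T_{\p^2}(-1)$ whose zero scheme is the reduced point $z$ gives an exact sequence
\[0\to\O(d_1)\to U\to\O(H-d_1)\to0\]
on $\wt Y$. Twisting by $E$ and descending, we obtain a sequence (\ref{ext}) with middle term $\rho^*F$. It does not split, because $\mathrm{End}(\rho^*F)=\mathrm{End}(F)=k$.
\end{proof}

\end{document}
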